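\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{defi}[thrm]{Definition}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\bx}{\bar\xi}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Homogeneous Pluriclosed Flow in an Adapted Coframe]{Homogeneous Pluriclosed Flow on Complex Surfaces in an Adapted Coframe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boling determined the long time behavior of locally homogeneous pluriclosed flow on compact complex surfaces by examining the model geometries one at a time. We give a short proof which does not assume their classification. An invariant closed $(1,1)$-form of rank one yields a single formula for the flow, and a single family of holomorphic dilations yields the blowdown limits.
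\end{abstract}

\maketitle

\section{Introduction}

Outside the K\"ahler setting, Ricci flow does not keep a metric Hermitian. Streets and Tian \cite{st1,st2} found a substitute for metrics whose fundamental form $\omega=g(J\cdot,\cdot)$ is \emph{pluriclosed}, that is, $\partial\db\omega=0$. Their \emph{pluriclosed flow} is
\begin{equation}\label{pcf}
\frac{\partial\omega}{\partial t}=\partial\partial^*\omega+\db\db^*\omega+i\partial\db\log\det(g_{j\bar k}).
\end{equation}

Throughout, $M=\Gamma\backslash X$ is a compact complex surface with universal cover $X$, and we use the same symbol for a metric and its lift. As in \cite{bol}, local homogeneity is understood in the Hermitian sense: the holomorphic isometries of $(X,g(0))$ act transitively. Our purpose is to give a simpler proof of the following theorem.

\begin{thrm}[Boling \cite{bol}]\label{main}
Let $g(t)$, $t\in[0,T)$, be a maximal locally homogeneous solution of \eqref{pcf} on $M$.
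\begin{enumerate}
\item If $T<\infty$, then $M$ is rational or ruled.
\item If $M$ is a Hopf surface, then $T=\infty$ and $g(t)$ converges exponentially fast in every $C^k$ norm. In suitable coordinates on $X=\C^2\setminus\{0\}$ the limit is a constant multiple of $\omega_H=|z|^{-2}i\partial\db|z|^2$. Any two such limits on $M$ are homothetic.
\item If $T=\infty$ and $M$ is not a Hopf surface, there are biholomorphisms $\theta_s$ of $X$, $s>0$, with $\theta_s\theta_{s'}=\theta_{ss'}$, such that
\[g_\infty(t)=\lim_{s\to\infty}s^{-1}\theta_s^*g(st)\]
exists, locally uniformly on $X\times(0,\infty)$ with all spatial derivatives. The limit solves \eqref{pcf} and is an expanding soliton: $g_\infty(t)=t\,\theta_{1/t}^*g_\infty(1)$.
\end{enumerate}
\end{thrm}

The same computation also recovers the Gromov-Hausdorff limits.

\begin{thrm}[Boling \cite{bol}]\label{gh}
When $T=\infty$, the spaces $(M,g(t)/t)$ have the following Gromov-Hausdorff limits as $t\to\infty$:
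\begin{enumerate}
\item a point, for a torus, a hyperelliptic surface or a Kodaira surface;
\item a circle whose length is determined by the complex structure, for an Inoue surface;
\item the base curve with a constant curvature metric (in the orbifold sense if there are multiple fibers), for a properly elliptic surface over a curve of genus at least $2$;
\item $M$ with a local product of K\"ahler-Einstein metrics, for a surface of general type.
\end{enumerate}
\end{thrm}

The proof in \cite{bol} starts from Wall's classification \cite{wall}. It computes the Bismut-Ricci form and studies the resulting ODE for eight families of complex structures, and then constructs seven blowdown limits. We start instead from the observation that every unimodular $4$-dimensional Lie group with a left invariant complex structure has an invariant $(1,0)$-form $\zeta\ne0$ for which $\zeta\wedge\bz$ is closed. Complete $\zeta$ to a coframe $(\zeta,\xi)$ and complete the square in the metric:
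\[\omega=iu\,\zeta\wedge\bz+iy\,(\xi+w\zeta)\wedge\overline{(\xi+w\zeta)}.\]
The shape of the structure equations is unchanged when $\xi$ is replaced by $\xi+w\zeta$. So the curvature has to be computed only once, and only for a diagonal metric. One finds that $y$ is constant and $w$ is negligible. The growth rate of $u$ then says which dilation to use in the blowdown.

\emph{Remark:} Parts of these theorems have since been extended by other methods. Arroyo and Lafuente \cite{al} use the bracket flow on $2$-step nilpotent and almost abelian groups. Fusi, Lafuente and Stanfield prove long time existence on solvmanifolds \cite{fls1}, and subconvergence to solitons when the Killing form is positive semidefinite \cite{fls2}. For inhomogeneous metrics on elliptic and Hopf surfaces see \cite{str,gjs}. None of these results is used here.

Several ingredients have precedents. The blowdown procedure is Lott's \cite{lott}, and the limit solitons are those found in \cite{bol}. The form $i\zeta\wedge\bz$ is an elementary invariant analogue of the positive currents of Harvey-Lawson \cite{hl} and Lamari \cite{lam}. Our splitting of $\omega$ resembles the ansatz for torus bundles in \cite{str}. The normal forms of Section 2 regroup the known lists \cite{wall,has}, and their coordinate models are classical; compare \cite{ino,tw}. Lemma \ref{ricci} is a form of Vezzoni's formula \cite{vez}, and the collapsing argument is in the spirit of \cite{tw}.

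Section 2 derives the adapted coframe and the curvature formula. Section 3 analyzes the flow and proves Theorem \ref{gh}. Section 4 takes the blowdown limit and proves Theorem \ref{main}, and we close with a comment on the method.

\section{Background}

\subsection{Hermitian Curvature and Conventions}
The Ricci forms of the Chern and Bismut connections are
\[\rho^c=-i\partial\db\log\det(g_{j\bar k}),\qquad \rho^b=\rho^c-dd^*\omega,\]
so \eqref{pcf} reads $\omega'=-(\rho^b)^{1,1}$. This equation restricts to an ODE on the metrics invariant under all holomorphic isometries of $(X,g(0))$. The solution of the ODE descends to $M$, so by uniqueness for \eqref{pcf} \cite{st1} it is $g(t)$. In particular, $T<\infty$ only if $g(t)$ leaves every compact set of invariant metrics.

From now on juxtaposition of forms denotes the wedge product. We write $\HH=\{\re z>0\}$, and on $\HH$ we put $x=z+\bar z$.

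\subsection{Homogeneous Hermitian Surfaces}
The first lemma is standard (compare \cite{wall}). We include a proof so that no list of geometries is needed.

\begin{lemma}\label{red}
Either $(X,J,g(0))$ is Hermitian symmetric, or it is a unimodular Lie group with a left invariant Hermitian structure.
\end{lemma}
\begin{proof}
Write $X=G/K$, where $G$ is the identity component of the holomorphic isometry group. It has finite index in that group, so it contains the cocompact lattice $\Gamma\cap G$ and is unimodular. The compact group $K\subset U(2)$ is connected because $X$ is simply connected. If $\dim K=0$, then $X=G$. If $\dim K\geq2$, then $K$ is a maximal torus, $SU(2)$ or $U(2)$; hence $-1\in K$ and $X$ is Hermitian symmetric. So let $\dim K=1$.

If $\mathfrak k\not\subset[\mathfrak g,\mathfrak g]$, choose a hyperplane containing $[\mathfrak g,\mathfrak g]$ but not $\mathfrak k$. It is an ideal, hence unimodular. The corresponding connected normal subgroup has open orbits, so it covers $X$ and therefore acts simply transitively.

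If $\mathfrak k\subset[\mathfrak g,\mathfrak g]$, then $\mathfrak g$ is not solvable, since $\mathfrak k$ does not act nilpotently. As $\mathfrak g$ is unimodular of dimension $5$, its Levi decomposition is $\mathfrak s\ltimes\R^2$. Suppose $\mathfrak s$ acts trivially on $\R^2$. Then $\mathfrak k\subset\mathfrak s$ rotates $\mathfrak s/\mathfrak k$ and fixes $\R^2$, so these planes are orthogonal and $J$-invariant. Thus $X$ is the product of a constant curvature curve with $\C$, which is symmetric.

The remaining possibility, $\mathfrak{sl}_2\R\ltimes\R^2$ with the standard action, does not occur. Indeed, in a connected Lie group whose Levi subgroup has no compact factor, a lattice meets the radical in a lattice (\cite[Corollary 8.28]{rag}; see also \cite{geng}). So the surjection $G\to SL_2\R$ would map $\Gamma\cap G$ into a conjugate of $SL_2\mathbb Z$, which is not cocompact.
\end{proof}

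For the rest of this section $X$ is a unimodular group and forms are left invariant. Unimodularity says that \emph{every invariant $3$-form is closed}.

\begin{defi}
A basis $(\zeta,\xi)$ of the invariant $(1,0)$-forms is \emph{adapted} if $\gamma=i\zeta\bz$ is closed.
\end{defi}

\begin{lemma}\label{adapted}
Adapted coframes exist, and each satisfies equations of the form
\begin{equation}\label{S}
d\zeta=(a\xi-\bar a\bx)\zeta+b\,\zeta\bz,\qquad
d\xi=-p\,\zeta\bz+(q\zeta+r\bz)\xi+h\,\zeta\bx,\qquad b=\bar q+r.
\end{equation}
\end{lemma}
\begin{proof}
The map $\partial:\Lambda^{1,0}\to\Lambda^{2,0}$ goes from $\C^2$ to $\C$, so $\partial\sigma=0$ for some $\sigma\neq0$. If $d\sigma=0$, take $\zeta=\sigma$. Otherwise the real or imaginary part of $d\sigma$ is a nonzero exact real $(1,1)$-form. Its square is the differential of an invariant $3$-form and vanishes, so it equals $\pm i\zeta\bz$ for some $\zeta$.

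For any adapted coframe, integrability and $d(\zeta\bz)=0$ give the first equation up to a term $e\,\xi\bz$. Since $d(\zeta\bz\xi)=0$, there is no $\xi\bx$ term in $d\xi$, which gives the second. Modulo $\bz$ we now have $0=d^2\zeta\equiv-|e|^2\xi\bx\zeta$, so $e=0$. Finally $0=d(\zeta\xi\bx)=(b-\bar q-r)\zeta\bz\xi\bx$.
\end{proof}

For $w\in\C$ put $\xi_w=\xi+w\zeta$. The \emph{shifted} coframe $(\zeta,\xi_w)$ is again adapted. Substitution in \eqref{S} shows that $a$ and $r$ are unchanged, while the other constants become
\begin{equation}\label{shift}
\begin{gathered}
b_w=b-\bar a\bar w,\qquad q_w=q-aw,\qquad h_w=h+\bar aw,\\
p_w=p-(b+r)w+h\bar w+\bar a|w|^2.
\end{gathered}
\end{equation}

\begin{prop}\label{normal}
There is an adapted coframe of one of the following types:
\[
\begin{array}{llll}
\mathrm{(A)}& d\zeta=a(\xi-\bx)\zeta, & d\xi=-p\,\zeta\bz, & a\in\{0,1\};\\[2pt]
\mathrm{(B)}& d\zeta=\zeta\bz, & d\xi=q(\zeta+\bz)\xi, & \re q=\tfrac12;\\[2pt]
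\mathrm{(C)}& d\zeta=\zeta\bz, & d\xi=-p\,\zeta\bz+\zeta(\xi+\bx), & p\in\R.
\end{array}
\]
In type $\mathrm A$ we may assume that $\kappa=a\re p$ is $-1$, $0$ or $1$.
\end{prop}
\begin{proof}
If $a\neq0$, scale and shift $\xi$ so that $a=1$ and $b=0$. Then $0=d^2\zeta=\bz((r-\bar h)\xi-\bar q\bx)\zeta$. Together with $\bar q+r=0$ this gives $q=r=h=0$, which is type A.

If $a=0$, scale $\zeta$ so that $b\in\{0,1\}$. Then
\[0=d^2\xi=\zeta\bz\big((b(q-r)-|h|^2)\,\xi+2rh\,\bx\big).\]
If $b=0$, then $h=0$ and $r=-\bar q$. For $q=0$ this is type A. For $q\neq0$ a shift makes $p=0$, and then the coframe $(\xi,q\zeta)$ has type A. If $b=1$ and $h=0$, then $q=r$ has real part $\frac12$, and a shift makes $p=0$; this is type B. If $b=1$ and $h\ne0$, then $r=0$ and $q=|h|=1$. Rotating $\xi$ makes $h=1$ and a shift makes $p$ real; this is type C. Lastly, scaling $\zeta$ in type A normalizes $\kappa$.
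\end{proof}

\begin{lemma}\label{coord}
In type $\mathrm A$ with $\kappa=1$ we may identify $X$ with $\C^2\setminus\{0\}$ so that
\[\zeta=e^{-\bar p\phi}(z_1dz_2-z_2dz_1),\qquad \xi=p\,\partial\phi,\qquad\phi=\log(|z_1|^2+|z_2|^2),\]
and then $|p|^2\gamma+i\xi\bx=|p|^2\omega_H$. Otherwise $X=\Sigma\times\C$, with coordinates $(z,v)$ in which
\[
\begin{array}{lll}
\mathrm{(A)}&\zeta=e^{a(v-\bar v-\bar p\phi)}dz, &\xi=dv+p\,\partial\phi;\\[2pt]
\mathrm{(B)}&\zeta=dz/x, &\xi=x^q\,dv;\\[2pt]
\mathrm{(C)}&\zeta=dz/x, &\xi=dv-(v+\bar v-p\log x)\,dz/x.
\end{array}
\]
Here $\Sigma=\C$ and $\gamma=i\,dz\,d\bar z$ in type $\mathrm A$ with $\kappa=0$, while $\Sigma=\HH$ and $\gamma=i\,dz\,d\bar z/x^2$ in the other cases. The function $\phi$ is $|z|^2$ on $\C$ and $-\log x$ on $\HH$.
\end{lemma}
\begin{proof}
Differentiation shows that these coframes satisfy the equations of Proposition \ref{normal}. In type A one uses $\zeta\bz=\partial\db\phi$, and for $\kappa=1$ also $\partial\phi\,(z_1dz_2-z_2dz_1)=dz_1dz_2$. The formula for $\omega_H$ is the identity $\partial\db\phi+\partial\phi\,\db\phi=e^{-\phi}\partial\db e^\phi$.

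Each model is complete for the metric $\gamma+i\xi\bx$. In the first, this metric is comparable to the cylinder $\omega_H$. In the others, along a unit speed path of finite length $z$ stays in a compact set, and then $|\dot v|\le C(1+|v|)$ keeps $v$ bounded.

By Cartan's theorem \cite[Chapter 3]{sharpe}, a coframe on a simply connected manifold which satisfies the structure equations of a Lie group is the pullback of the invariant coframe under a map to that group. Here the map is a holomorphic local isometry from a complete manifold to the simply connected manifold $X$, so it is a biholomorphism.
\end{proof}

\subsection{The Bismut-Ricci Form in an Adapted Coframe}
One curvature computation serves for all the groups.

\begin{lemma}\label{ricci}
Let $(\zeta,\xi)$ be any adapted coframe and let $\omega=i(u\,\zeta\bz+y\,\xi\bx)$ with constants $u,y>0$. Put $P=q+\bar b$ and $Q=a-y\bar p/u$. Then
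\[-(\rho^b)^{1,1}=i(U\zeta\bz+W\zeta\bx+\bar W\xi\bz),\]
where $U=2\re(Pb-Qp)$ and $W=P\bar a+Qh-\bar Q\bar r$.
\end{lemma}
\begin{proof}
Let $\mu=q\zeta+a\xi$. By \eqref{S}, $d(\zeta\xi)=-\bar\mu\,\zeta\xi$. Writing $\zeta\xi=f\,dz_1dz_2$ in local holomorphic coordinates, we get $\db\log f=-\bar\mu$, and so
\begin{equation}\label{chern}
-\rho^c=i\partial\db\log|f|^2=d(i\mu-i\bar\mu).
\end{equation}
Since invariant $3$-forms are closed, $\langle\alpha,d^*\omega\rangle=\langle d\alpha,\omega\rangle$ for invariant $1$-forms $\alpha$. For the complex bilinear extension of the metric,
\[\langle\zeta,\bz\rangle=1/u,\quad\langle\xi,\bx\rangle=1/y,\quad\langle d\zeta,\omega\rangle=-ib/u,\quad\langle d\xi,\omega\rangle=ip/u.\]
Hence $(d^*\omega)^{1,0}=i\bar b\zeta-i(y\bar p/u)\xi$, and
\[-\rho^b=i(P\,d\zeta+Q\,d\xi)+\text{conjugate}.\]
Now insert $(d\zeta)^{1,1}=b\zeta\bz+\bar a\zeta\bx$ and $(d\xi)^{1,1}=-p\zeta\bz+h\zeta\bx-r\xi\bz$.
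\end{proof}

\section{Pluriclosed Flow on the Normal Forms}

In the group case, fix a coframe as in Proposition \ref{normal}. Every invariant metric is uniquely of the form $\omega=u\gamma+iy\,\xi_w\bx_w$ with $u,y>0$ and $w\in\C$, and along a path of metrics
\[\omega'=i(u'\zeta\bz+yw'\zeta\bx_w+y\bar w'\xi_w\bz+y'\xi_w\bx_w).\]
Lemma \ref{ricci}, applied to $(\zeta,\xi_w)$, shows that $y'=0$ under the flow. Replacing $\omega(t)$ by the solution $y^{-1}\omega(yt)$ affects neither theorem, so we take $y=1$. The flow is then
\begin{equation}\label{ode}
\omega=u\gamma+i\xi_w\bx_w,\qquad u'=U,\qquad w'=W,
\end{equation}
with $U$ and $W$ evaluated on the shifted constants \eqref{shift}.

\subsection{Type A}
If $a=0$, then $W=0$ and shifts do not alter the structure equations, so we may assume $w\equiv0$.

\begin{prop}\label{A}
In type $\mathrm A$ we have $T=\infty$ and $|w|^2=O(e^{-t})$. If $\kappa=1$, then $u\to|p|^2$ exponentially fast. If $\kappa=-1$, then $u\sim2t$. If $\kappa=0$, then $u\sim2|p|\sqrt t$ when $p\neq0$, and $u$ tends to a positive constant when $p=0$.
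\end{prop}
\begin{proof}
Put $m=|w|^2$. For $a=1$ we have $b_w=-\bar w$, $q_w=-w$, $h_w=w$ and $p_w=p+m$. So $P=-2w$, $Q=1-(\bar p+m)/u$, and
\[u'=-2\kappa+2m+\frac{2|p+m|^2}{u},\qquad m'=-2m\Big(1+\frac{\kappa+m}{u}\Big).\]
These equations also hold for $a=0$, where $\kappa=m=0$.

If $\kappa\le0$, then $u\geq u(0)-2\kappa t$. If $\kappa=1$, then $u'\geq-2+2|p|^2/u$, so $u\geq\min(u(0),|p|^2)$. Thus $u$ is bounded away from zero. It follows that $m$, and then $u$, is bounded on finite time intervals, so $T=\infty$. For $t\ge1$ we have $\kappa/u\geq-\frac12$, hence $m'\leq-m$. Therefore $m=O(e^{-t})$ and
\[u'=-2\kappa+2|p|^2/u+O(e^{-t}).\]

If $\kappa=-1$, then $u\to\infty$ and $u'\to2$. If $\kappa=0$, then $u=O(t)$, so $(u^2)'=4|p|^2+O(te^{-t})$, and we integrate. If $\kappa=1$, then
\[(u-|p|^2)'=-\frac2u\,(u-|p|^2)+O(e^{-t}).\]
In particular $u'\le Ce^{-t}$ whenever $u\geq|p|^2$, so $u$ is bounded above. The coefficient $2/u$ is then bounded away from zero, and $u-|p|^2$ decays exponentially.
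\end{proof}

\subsection{Types B and C}
\begin{prop}\label{BC}
In types $\mathrm B$ and $\mathrm C$ we have $T=\infty$, $w=O(\log t)$ and $u\sim ct$, where $c=2+2\re q$ equals $3$ and $4$ respectively.
\end{prop}
\begin{proof}
Here $a=0$ and $b=1$, so $P=q+1$, $Q=-\bar p_w/u$, and
\[u'=c+2|p_w|^2/u,\qquad uw'=\bar rp_w-h\bar p_w.\]
We claim that $|p_w|$ is nonincreasing. In type B, $p_w=-(1+q)w$ satisfies $up_w'=-(\bar q+|q|^2)p_w$, and $\re q>0$. In type C, $p_w=p-2i\im w$ with $p$ real, and $u(\im w)'=-2\im w$. This proves the claim. Since $u\geq u(0)+ct$, both $|u'-c|$ and $|w'|$ are at most $C/(1+t)$, and the proposition follows.
\end{proof}

\subsection{Symmetric Spaces}
A simply connected Hermitian symmetric surface is $\C P^2$, the ball, or a product of two of $\C P^1$, $\C$ and $\HH$ \cite[Chapters VIII, X]{hel}. Its factors $\omega_j$ are K\"ahler-Einstein, with constants $\lambda_j$ which are positive on the compact factors, zero on $\C$, and negative otherwise. The flow is
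\begin{equation}\label{sym}
\omega(t)=\sum_j(1-\lambda_jt)\,\omega_j,
\end{equation}
so $T<\infty$ exactly when there is a compact factor.

\subsection{Gromov-Hausdorff Limits}
This subsection is not needed for Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{gh}]
None of the listed surfaces is a Hopf surface. By Lemma \ref{coord} and the results above, $\omega(t)/t$ converges uniformly on $M$. The limit is $0$ if $X=\C^2$. It is $c\gamma$ with $c\in\{2,3,4\}$ and $\gamma=i\,dz\,d\bar z/x^2$ if $X=\HH\times\C$. It is $\sum|\lambda_j|\omega_j$ in the remaining cases, where $X$ is the ball or $\HH\times\HH$.

The surfaces in (1) are covered by $\C^2$ \cite[Chapter V]{bhpv}, which proves (1). A surface as in (4) is minimal, since $X$ contains no rational curve, and so has $c_1^2>0$ \cite[Chapter VII]{bhpv}. But $(\rho^c)^2=0$ if $X$ has a flat factor, and also in the group case by \eqref{chern}. This proves (4).

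In (2) and (3) we have $X=\HH\times\C$. For Inoue surfaces this holds by construction. In (3), the fibration lifts to a nonconstant map $X\to\HH$ and its smooth fibers lift to entire curves, which excludes the other possibilities. By Liouville's theorem every automorphism of $X$ induces one of $\HH$, and so preserves $\gamma$.

Let $d_t$ be the distance of $g(t)/t$, and let $d_\infty$ be the length pseudodistance of $c\gamma$ on $M$. The latter is the distance between $\Gamma$-orbits in $(\HH,c\gamma)$. Lengths of fixed paths converge and $\omega(t)/t\geq(c-o(1))\gamma$, so $d_t\to d_\infty$ pointwise. The convergence is uniform, because $d_t\le Cd_1$ for $t\geq1$. Hence the Gromov-Hausdorff limit is the space of $\Gamma$-orbit closures in $(\HH,c\gamma)$.

In (3), Liouville's theorem shows that the map from $X$ to the base curve $B$ factors through a nonconstant $\Gamma$-invariant holomorphic map $\HH\to B$. Its fibers are discrete, and they are single orbits because the fibers of $M\to B$ are connected. So the limit is $B=\Gamma\backslash\HH$.

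In (2), in Inoue's coordinates \cite{ino}, the action of $\Gamma$ on $\HH$ is generated by a dilation $z\mapsto\lambda z$, $\lambda>1$, and a dense group of imaginary translations. The limit is therefore a circle of length $\sqrt{c/2}\,\log\lambda$. It remains to show that $c$ is independent of the solution.

As $M$ is not K\"ahler, we are in the group case. The form $\zeta_0=dz/x$ in Inoue's coordinates descends to $M$, and $\zeta_0=f\zeta$ with $|f|=1$. Since $\zeta\,d\omega=d\zeta\,\omega=b_w\zeta\bz\,\omega$, Stokes' theorem gives
\[0=\int_Md(\zeta_0\,\omega)=\int_M(1-fb_w)\,\zeta\bz\,\omega.\]
Thus $|b_w|\geq1$, which excludes type A, where $b_w\to0$. In types B and C, \eqref{chern} gives $-\rho^c=(c-2)\gamma$. For two solutions we therefore have $(c-\tilde c)\gamma=i\partial\db F$ for a real function $F$ on $M$. Evaluating at a maximum and at a minimum of $F$ gives $c=\tilde c$.
\end{proof}

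\section{Blowdown Limits}

Suppose that $X=\Sigma\times\C$ is one of the groups of Lemma \ref{coord}. Propositions \ref{A} and \ref{BC} give $u\sim ct^\epsilon$ for some $c>0$. Here $\epsilon=1$ if $\Sigma=\HH$. If $\Sigma=\C$, then $\epsilon=\frac12$ for $p\neq0$ and $\epsilon=0$ for $p=0$. Define
\[\theta_s(z,v)=(s^{(1-\epsilon)/2}z,\ s^{1/2}v).\]

\begin{prop}\label{blow}
As $s\to\infty$, the forms $s^{-1}\theta_s^*\omega(st)$ converge to Hermitian metrics
\[\omega_\infty(t)=ct^\epsilon\gamma+i\xi_\infty\bx_\infty,\]
locally uniformly on $X\times(0,\infty)$ with all spatial derivatives. Here $\xi_\infty=\xi$ if $\Sigma=\C$. If $\Sigma=\HH$, then $\xi_\infty$ is given by the formula for $\xi$ in Lemma \ref{coord} with $p$ replaced by $0$.
\end{prop}
\begin{proof}
The formulas of Lemma \ref{coord} show that $\theta_s^*\gamma=s^{1-\epsilon}\gamma$ and $s^{-1/2}\theta_s^*\xi\to\xi_\infty$. Moreover $s^{-1/2}w(st)\,\theta_s^*\zeta\to0$. Indeed, in type A, $w$ decays exponentially, while on compact sets $\theta_s^*\zeta$ and its derivatives grow at most polynomially in $s$. In types B and C, $\theta_s^*\zeta=\zeta$ and $w(st)=O(\log s)$. Hence $s^{-1/2}\theta_s^*\xi_{w(st)}\to\xi_\infty$. Since also $s^{-\epsilon}u(st)\to ct^\epsilon$, the convergence follows from \eqref{ode}. The limit is positive because the coefficient of $dv$ in $\xi_\infty$ never vanishes.
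\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{red} and Section 3, $T<\infty$ forces $X$ to be symmetric with a compact factor. If $X$ is $\C P^2$ or $\C P^1\times\C P^1$, then $M=X$, because $\chi(\mathcal O_X)=1$ is divisible by the degree of the covering. Otherwise $X=\C P^1\times\Sigma$ with $\Sigma=\C$ or $\HH$. The group $\Gamma$ permutes the compact curves $\C P^1\times\{z\}$, and it does so freely because every automorphism of $\C P^1$ has a fixed point. So $M$ is ruled over $\Gamma\backslash\Sigma$.

(2) By definition $M$ is a Hopf surface when $X\cong\C^2\setminus\{0\}$, and this happens exactly in type A with $\kappa=1$. By Proposition \ref{A}, $T=\infty$ and the coefficients of $\omega(t)$ in the invariant coframe converge exponentially fast to those of $|p|^2\gamma+i\xi\bx=|p|^2\omega_H$. This gives convergence in every $C^k$ norm, to a limit which depends on the invariant initial metric only through the scale $y$.

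Limits coming from different group structures on $X$ are homothetic as well. The holomorphic isometry group of $\omega_H$ is $\R_+U(2)$, since this group is transitive and its isotropy contains every unitary map fixing the nonzero covector $d^*\omega_H$. So two limits present $M$ as the quotient by groups $\Gamma_1,\Gamma_2\subset\R_+U(2)$ which are conjugate by a biholomorphism $F$ of $\C^2\setminus\{0\}$. By Hartogs' theorem $F$ extends to an automorphism of $\C^2$ fixing $0$, and $L=dF_0$ also conjugates $\Gamma_1$ to $\Gamma_2$. As both groups consist of conformal maps, $L^*L$ commutes with $\Gamma_1$. Hence the unitary map $L(L^*L)^{-1/2}$ conjugates $\Gamma_1$ to $\Gamma_2$, and it induces the required homothety.

(3) In the group case the limit exists by Proposition \ref{blow}. In the symmetric case let $\theta_s$ multiply the flat factors by $\sqrt s$ and fix the others. By \eqref{sym} the limit is then $\sum_{\lambda_j=0}\omega_j+t\sum_{\lambda_j<0}|\lambda_j|\omega_j$.

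In both cases $\theta_s$ is holomorphic, so each $s^{-1}\theta_s^*\omega(st)$ is a pluriclosed solution of \eqref{pcf}. Passing to the limit in the time-integrated equation shows that $\omega_\infty$ is one too. Finally,
\[\omega_\infty(t)=t\,\theta_{1/t}^*\lim_{s\to\infty}(st)^{-1}\theta_{st}^*\omega(st)=t\,\theta_{1/t}^*\omega_\infty(1).\qedhere\]
\end{proof}

\section{Conclusion}

On each of the groups above, the kernel of $\zeta$ is a holomorphic foliation, and the flow does not change the metric along its leaves. The long time behavior is decided by the transverse size $u$, which converges, grows like $\sqrt t$, or grows like $t$. The adapted coframe itself does not refer to the flow, so it may also shorten case by case studies of other Hermitian flows on surfaces. Its construction is special to complex dimension two, where the square of an exact invariant $2$-form has top degree and must vanish.

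\end{document}
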